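\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[A sharp characterization of $\CP^m$]{A sharp characterization of complex projective space by the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

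\begin{abstract}
We prove that a closed K\"ahler manifold of complex dimension $m\geq 2$ with $\frac{(3m-2)(m+1)}{2}$-positive curvature operator of the second kind is biholomorphic to $\CP^m$. The constant is optimal in every dimension, which answers a question of X.~Li. Under the corresponding nonnegativity condition, the only additional manifolds are the flat ones and the complex quadric with its symmetric metric. The proof combines a pointwise pinching estimate with a sharp Chern class inequality, obtained from the space of rational curves through two general points.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold. Its \emph{curvature operator of the second kind} at $p\in M$ is the symmetric bilinear form
\begin{equation*}
\mathring{R}(\vp,\psi)=\sum_{i,j,k,l=1}^n R_{ijkl}\vp_{il}\psi_{jk}
\end{equation*}
on the space $S^2_0(T_pM)$ of traceless symmetric two-tensors. A symmetric form or self-adjoint operator with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ is called \emph{$\alpha$-positive}, for a real number $\alpha\geq1$, if
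\begin{equation}\label{eq alpha}
\lambda_1+\cdots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}>0,
\end{equation}
and \emph{$\alpha$-nonnegative} if the weak inequality holds. On a manifold, these conditions are imposed at every point. They become weaker as $\alpha$ grows.

Nishikawa \cite{Nis86} conjectured that a closed manifold with positive $\mathring R$ is diffeomorphic to a spherical space form. Cao, Gursky, and Tran \cite{CGT23} proved this assuming only two-positivity, and Li \cite{Li24} relaxed the assumption to three-positivity. For K\"ahler manifolds of complex dimension $m$, the relevant values of $\alpha$ are much larger. Li \cite{Li23} showed that $\mathring R$ is never $\frac32(m^2-1)$-positive, and he obtained the following characterization of $\CP^m$.

\begin{theorem}[\cite{Li23}]\label{thm Li}
Let $m\geq2$ and $\alpha_m=\frac{3m^3-m+2}{2m}$. If $\mathring R$ is $\alpha_m$-positive on a closed K\"ahler manifold $M$ of complex dimension $m$, then $M$ is biholomorphic to $\CP^m$.
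\end{theorem}

He then posed the problem of finding the optimal constant.

\begin{question}[\cite{Li23}]\label{question}
Determine the largest number $C_m$ that can replace $\alpha_m$ in Theorem \ref{thm Li}.
\end{question}

The product $\CP^{m-1}\times\CP^1$ gives $C_m\leq\beta_m:=\frac{3m^3+2m^2-3m-2}{2m}$; see \cite{Li23}. Thus $C_2=6$, and to our knowledge $\alpha_m\leq C_m\leq\beta_m$ are the best bounds in the literature for $m\geq3$. Our main result answers Question \ref{question}. Throughout the article, $Q^m\subset\CP^{m+1}$ is the smooth quadric with its symmetric metric, and
\begin{equation*}
\kappa_m:=\frac{(3m-2)(m+1)}{2}=\frac{\alpha_m+\beta_m}{2}.
\end{equation*}

\begin{theorem}\label{thm main}
Let $m\geq2$.
\begin{enumerate}
\item If a closed K\"ahler manifold of complex dimension $m$ has $\kappa_m$-positive curvature operator of the second kind, then it is biholomorphic to $\CP^m$.
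\item On $Q^m$, the curvature operator of the second kind is $\kappa_m$-nonnegative, and it is $\alpha$-positive for every $\alpha>\kappa_m$.
\end{enumerate}
Consequently, $C_m=\kappa_m$.
\end{theorem}

For example, $C_3=14$. We also settle the borderline case, which for $m=2$ is due to Li \cite{Li23PAMS}.

\begin{theorem}\label{thm rigidity}
Let $M$ be a closed K\"ahler manifold of complex dimension $m\geq2$ with $\kappa_m$-nonnegative curvature operator of the second kind. Then $M$ is flat, or biholomorphic to $\CP^m$, or isometric to $Q^m$ up to scaling.
\end{theorem}

Li proved Theorem \ref{thm Li} by showing that the orthogonal bisectional curvature is positive and applying \cite{Chen07,GZ10}. That route cannot go further: for any $\alpha>\alpha_m$, an algebraic K\"ahler curvature tensor with $\alpha$-positive $\mathring R$ may have a negative orthogonal bisectional curvature (Proposition \ref{prop OB}). Our argument is global, and it passes through the Calabi curvature operator $\Cal$ of \cite{CV60}.

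Broder, Nienhaus, Petersen, Stanfield, and Wink \cite{BNPSW26} proved that a closed K\"ahler manifold with $\frac m2$-positive $\Cal$ has the rational cohomology of $\CP^m$, and asked whether it is biholomorphic to $\CP^m$. For K\"ahler--Einstein metrics, rigidity theorems in terms of $\Cal$ were obtained in \cite{ELNPSW26,DFL26}. We answer the question of \cite{BNPSW26} under an additional integral pinching condition, with no Einstein assumption. Here $S$ is the scalar curvature and $|R|^2=\sum R_{ijkl}^2$.

\begin{theorem}\label{thm Calabi}
Let $M$ be a closed K\"ahler manifold of complex dimension $m\geq3$ with $\frac m2$-positive Calabi curvature operator. If
\begin{equation}\label{eq integral}
\int_M|R|^2<\frac{3m-2}{m^3}\int_M S^2,
\end{equation}
then $M$ is biholomorphic to $\CP^m$.
\end{theorem}

We do not know whether \eqref{eq integral} can be dropped. It suffices for our purpose, because $\kappa_m$-positivity of $\mathring R$ implies both hypotheses of Theorem \ref{thm Calabi}. The key step is the following inequality, in which the odd-dimensional quadrics attain equality.

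\begin{theorem}\label{thm Fano}
Let $X$ be a Fano manifold of dimension $m\geq3$ with $b_{2j}(X)=1$ for $0\leq j\leq m$. Suppose that $-K_X\cdot\Gamma\geq\frac m2+1$ for every rational curve $\Gamma\subset X$. Define $\theta\in\Q$ by
\begin{equation*}
c_1(X)^2-2c_2(X)=\theta\, c_1(X)^2\quad\text{in } H^4(X,\Q).
\end{equation*}
If $X$ is not isomorphic to $\CP^m$, then $\theta\leq\frac{m-2}{m^2}$.
\end{theorem}

To prove Theorem \ref{thm Fano}, we consider the rational curves of least degree joining two general points. They form a smooth projective variety whose canonical class is determined by $\theta$, and Mori's bound on the degrees of rational curves in this variety gives the inequality. The idea of computing the canonical class of a space of rational curves from the second Chern character is due to de Jong and Starr \cite{dJS07,dJS17}. Araujo and Castravet \cite{AC12} developed it for curves through one point, and Pan \cite{Pan13} and Minoccheri and Pan \cite{MP17} for conics through two points. We include the computation in the form that we need.

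Section 2 fixes notation and states the results that we quote. Section 3 contains some identities and two examples, and Section 4 the pointwise estimates. Theorem \ref{thm Fano} is proved in Section 5, Theorems \ref{thm Calabi} and \ref{thm main} in Section 6, and Theorem \ref{thm rigidity} in Section 7.

\section{Preliminaries}

\subsection{Notation and Conventions}
Manifolds are connected, and $R_{ijij}$ is a sectional curvature in a real orthonormal frame. Let $(V,g,J)$ be a complex Euclidean vector space of complex dimension $m\geq2$, and let $R$ be an algebraic K\"ahler curvature tensor on $V$. Tensors are extended complex multilinearly, and $u\odot v=u\otimes v+v\otimes u$. For a unitary basis $\{Z_i\}_{i=1}^m$ of $V^{1,0}$, put
\begin{equation*}
R_{i\bar jk\bar l}=R(Z_i,\bar Z_j,\bar Z_l,Z_k),\qquad
\rho_{i\bar j}=\sum_kR_{i\bar jk\bar k},\qquad s=\sum_i\rho_{i\bar i}=\frac S2 .
\end{equation*}
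Then $R_{i\bar jk\bar l}$ is symmetric in $i,k$ and in $j,l$, and $R_{i\bar ik\bar k}$ is a bisectional curvature. We write $|\rho|^2=\sum|\rho_{i\bar j}|^2$ and denote the traceless part of $\rho$ by $\rho_0$. We also set
\begin{equation*}
N=\frac{m(m+1)}2,\qquad k_m=\left\lfloor\frac m2\right\rfloor+1 .
\end{equation*}
Note that $\kappa_m=(m^2-1)+N$ is an integer.

\subsection{The Calabi Curvature Operator}
Let $S^{2,0}$ be the $N$-dimensional space of symmetric tensors $A=\sum A_{ik}Z_i\otimes Z_k$, with $|A|^2=\sum|A_{ik}|^2$. The \emph{Calabi curvature operator} is the self-adjoint operator on $S^{2,0}$ given by
\begin{equation*}
\langle\Cal A,A\rangle=\sum R_{i\bar jk\bar l}A_{ik}\overline{A_{jl}} .
\end{equation*}
Every self-adjoint operator on $S^{2,0}$ arises from exactly one $R$. Its eigenvalues $\sigma_1\leq\cdots\leq\sigma_N$ satisfy
\begin{equation*}
\sum_\nu\sigma_\nu=s,\qquad |\Cal|^2:=\sum_\nu\sigma_\nu^2=\sum|R_{i\bar jk\bar l}|^2=\tfrac14|R|^2 .
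\end{equation*}
We use the following result of Broder, Nienhaus, Petersen, Stanfield, and Wink.

\begin{theorem}[{\cite[Theorems A and B]{BNPSW26}}]\label{thm BNPSW}
Let $M$ be a closed K\"ahler manifold of complex dimension $m$.
\begin{enumerate}
\item If $\Cal$ is $\frac m2$-positive, then $M$ has the rational cohomology of $\CP^m$.
\item If $\Cal$ is $\frac m2$-nonnegative and the holonomy is irreducible, then $M$ has the rational cohomology of $\CP^m$ or is isometric to $Q^m$ up to scaling.
\end{enumerate}
\end{theorem}

\subsection{Rational Curves}
Let $X$ be a Fano manifold of dimension $m$. The \emph{degree} of a map $f$ from a curve to $X$ always means $\deg f^*T_X$. A rational curve $f:\CP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. We need four standard facts.
\begin{enumerate}
\item[(R1)] $X$ is covered by rational curves \cite{Mori79}. For each $e$, all rational curves of degree at most $e$ through a general point are free \cite[II.3.11]{Kol96}.
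\item[(R2)] If $\ell$ is the least degree of a rational curve through a general point $x$, then the rational curves of degree $\ell$ through $x$ sweep out a closed set of dimension at least $\ell-1$ \cite[IV.2.6]{Kol96}.
\item[(R3)] Suppose that $X$ carries a maximal irreducible family of rational curves that is unsplit (no member degenerates to a reducible or nonreduced cycle), and that two general points lie on a member. Then $X\cong\CP^m$ \cite{CMSB02}.
\item[(R4)] If $B$ is a smooth projective variety and $K_B$ is not nef, then $B$ contains a rational curve $\Gamma$ with $0<-K_B\cdot\Gamma\leq\dim B+1$ \cite{Mori82}.
\end{enumerate}
We denote by $\Mbar_{0,2}(X,e)$ the projective moduli space of two-pointed genus zero stable maps $(D,p_1,p_2,f)$ of degree $e$; see \cite{FP97}. Its evaluation map to $X\times X$ is $\ev=(f(p_1),f(p_2))$.

\section{Identities and Examples}

There is an orthogonal decomposition $S^2_0(V)=E^+\oplus E^-$, where $E^+=\{A+\bar A:A\in S^{2,0}\}$ and $E^-$ consists of the tensors $H=\sum h_{ij}Z_i\odot\bar Z_j$ with $h$ Hermitian and traceless. The real dimensions are $2N$ and $m^2-1$. The traces of $\mathring R$ on $E^\pm$ were computed in \cite{Li23}, and the relation with $\Cal$ appears in \cite{BNPSW26}. We recall the argument.

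\begin{lemma}\label{lemma blocks}
The subspaces $E^+$ and $E^-$ are $\mathring R$-orthogonal. The eigenvalues of $\mathring R$ on $E^+$ are $\sigma_1,\dots,\sigma_N$, each taken twice. On $E^-$ we have
\begin{equation}\label{eq E minus}
\frac{\mathring R(H,H)}{|H|^2}=-\frac{1}{|h|^2}\sum R_{i\bar jk\bar l}h_{ij}h_{kl},
\qquad \tr\big(\mathring R|_{E^-}\big)=-\frac{m-1}{m}\,s .
\end{equation}
\end{lemma}

\begin{proof}
The expression $\mathring R(X\otimes Y,Z\otimes W)=R(X,Z,W,Y)$ vanishes if $X$ and $Z$, or $Y$ and $W$, have the same type. This gives the orthogonality, as well as
\begin{equation*}
\mathring R(A+\bar A,A+\bar A)=2\langle\Cal A,A\rangle,\qquad
\mathring R(H,H)=-2\sum R_{i\bar jk\bar l}h_{ij}h_{kl}.
\end{equation*}
Since $|A+\bar A|^2=2|A|^2$ and $|H|^2=2|h|^2$, only the trace remains to be computed. For this, note that the sum of $h_{ij}h_{kl}$ over an orthonormal basis of traceless Hermitian matrices is $\delta_{il}\delta_{jk}-\frac1m\delta_{ij}\delta_{kl}$.
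\end{proof}

\begin{lemma}\label{lemma Chern Weil}
On a closed K\"ahler manifold $(M^m,\omega)$, the class
\begin{equation*}
\eta=c_1^2-2c_2-\frac{m-2}{m^2}c_1^2
\end{equation*}
satisfies
\begin{equation*}
4\pi^2m(m-1)\int_M\eta\wedge\omega^{m-2}
=\int_M\left(\frac{3m-2}{m^3}s^2-|\Cal|^2+\Big(1+\frac{m-2}{m^2}\Big)|\rho_0|^2\right)\omega^m .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\{\zeta^i\}$ be a unitary coframe and $\Theta_{k\bar l}=\frac{\sqrt{-1}}{2\pi}\sum R_{i\bar jk\bar l}\,\zeta^i\wedge\bar\zeta^j$. The classes $c_1$ and $c_1^2-2c_2$ are represented by $\tr\Theta$ and $\tr(\Theta\wedge\Theta)$. Two $(1,1)$-forms $a=\sqrt{-1}\sum a_{i\bar j}\zeta^i\wedge\bar\zeta^j$ and $b=\sqrt{-1}\sum b_{i\bar j}\zeta^i\wedge\bar\zeta^j$ satisfy
\begin{equation*}
m(m-1)\,a\wedge b\wedge\omega^{m-2}=\Big(\tr a\,\tr b-\sum a_{i\bar j}b_{j\bar i}\Big)\omega^m .
\end{equation*}
Hence the integrands belonging to $c_1^2$ and $c_1^2-2c_2$ are $s^2-|\rho|^2$ and $|\rho|^2-|\Cal|^2$. Substituting $|\rho|^2=\frac{s^2}m+|\rho_0|^2$ gives the formula.
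\end{proof}

By the Gauss equation, the quadric in $\CP^{m+1}$ with holomorphic sectional curvature $4$ has
\begin{equation}\label{eq quadric}
R_{i\bar jk\bar l}=2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}-\delta_{ik}\delta_{jl})
\end{equation}
in a suitable unitary basis.

\begin{proposition}\label{prop quadric}
For the tensor \eqref{eq quadric} and $\alpha\geq m^2+1$, the sum \eqref{eq alpha} of the smallest $\alpha$ eigenvalues of $\mathring R$ equals $4(\alpha-\kappa_m)$.
\end{proposition}

\begin{proof}
The eigenvalues of $\Cal$ are $4-2m$, once, and $4$, with multiplicity $N-1$. So $s=2m^2$. The quotient in \eqref{eq E minus} equals $-2+2|h|^{-2}\sum h_{ij}^2\leq0$. By Lemma \ref{lemma blocks}, $\mathring R$ has $m^2+1$ nonpositive eigenvalues, with sum
\begin{equation*}
-2m(m-1)+2(4-2m)=-4(N-2),
\end{equation*}
and all its other eigenvalues are $4$. The required sum is therefore $4(\alpha-m^2-1)-4(N-2)=4(\alpha-\kappa_m)$.
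\end{proof}

The next example is not needed later. It shows that $\alpha_m$ is the limit of the pointwise approach.

\begin{proposition}\label{prop OB}
For every $\alpha>\alpha_m$, there is an algebraic K\"ahler curvature tensor with $\alpha$-positive $\mathring R$ and $R_{1\bar12\bar2}<0$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto the line spanned by $Z_1\odot Z_2$, and take $\Cal=\id-P$. Then $R_{1\bar12\bar2}=0$ and $s=N-1$. The quotient in \eqref{eq E minus} is $-\frac12+|h|^{-2}(h_{11}h_{22}+|h_{12}|^2)\leq0$. So $\mathring R$ has $m^2+1$ nonpositive eigenvalues with sum $-\frac{m-1}m(N-1)$, and the others are $1$. Since $m^2+1+\frac{m-1}m(N-1)=\alpha_m$, it is $\alpha$-positive. Now replace $\Cal$ by $\id-(1+\epsilon)P$ with $\epsilon>0$ small.
\end{proof}

\section{Pointwise Pinching}

The number $\kappa_m$ equals $\dim E^-+\frac12\dim E^+$. Because of this, the curvature condition forces the eigenvalues of $\Cal$ to be close to their median.

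\begin{proposition}\label{prop pinching}
Let $m\geq3$ and suppose that $\mathring R$ is $\kappa_m$-nonnegative. Then:
\begin{enumerate}
\item $s\geq0$, and $s=0$ only if $R=0$.
\item $\Cal$ is $\frac m2$-nonnegative, and it is $k_m$-positive if $R\neq0$.
\item $|\Cal|^2\leq\frac{3m-2}{m^3}s^2$. If equality holds and $s>0$, then there is a rank one orthogonal projection $P$ such that
\begin{equation}\label{eq equality}
\Cal=\frac{(m-1)s}{mN}\id+\frac smP\qquad\text{or}\qquad\Cal=\frac{2s}{m^2}\Big(\id-\frac m2P\Big).
\end{equation}
\end{enumerate}
If $\mathring R$ is $\kappa_m$-positive, then $\Cal$ is $\frac m2$-positive and $|\Cal|^2<\frac{3m-2}{m^3}s^2$.
\end{proposition}

\begin{proof}
Let $\mu_1\leq\cdots\leq\mu_{2N}$ be the eigenvalues of $\mathring R$ on $E^+$. Put $\lambda=\mu_N$ and $L=\sum_\nu|\sigma_\nu-\lambda|$. By Lemma \ref{lemma blocks},
\begin{equation*}
\sum_{i>N}\mu_i+\sum_{i\leq N}\mu_i=2s,\qquad\sum_{i>N}\mu_i-\sum_{i\leq N}\mu_i=2L .
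\end{equation*}
Thus $\mu_1+\cdots+\mu_N=s-L$. Adding the $m^2-1$ eigenvalues on $E^-$ gives a sum of $\kappa_m$ eigenvalues of $\mathring R$. So $s-L-\frac{m-1}ms\geq0$, that is,
\begin{equation}\label{eq L}
L\leq\frac sm .
\end{equation}

(1). By \eqref{eq L}, $s\geq0$. If $s=0$, then $\Cal=\lambda\id$ has trace zero, so $R=0$.

(2). Let $1\leq k\leq\frac N2$. The sum of the smallest $k$ eigenvalues of $\Cal$ has the form $\sum w_\nu\sigma_\nu$, where $0\leq w_\nu\leq1$ and $\sum w_\nu=k$. Since $|w_\nu-\frac kN|\leq1-\frac kN$, we get
\begin{equation*}
\sum_\nu w_\nu\sigma_\nu=\frac kNs+\sum_\nu\Big(w_\nu-\frac kN\Big)(\sigma_\nu-\lambda)
\geq\frac kNs-\Big(1-\frac kN\Big)L\geq\frac{2k-m}{m^2}\,s .
\end{equation*}
Apply this with $k=\frac m2$ and with $k=k_m$. Both are at most $\frac N2$ because $m\geq3$.

(3). Let $P_\nu$ be the projections onto an orthonormal eigenbasis of $\Cal$. The traceless part of $\Cal$ is
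\begin{equation*}
\Cal_0=\sum_\nu(\sigma_\nu-\lambda)\Big(P_\nu-\frac1N\id\Big),
\end{equation*}
and $|P_\nu-\frac1N\id|^2=1-\frac1N$. The triangle inequality and \eqref{eq L} give
\begin{equation*}
|\Cal|^2=\frac{s^2}N+|\Cal_0|^2\leq\frac{s^2}N+\Big(1-\frac1N\Big)L^2
\leq\frac{s^2}N+\Big(1-\frac1N\Big)\frac{s^2}{m^2}=\frac{3m-2}{m^3}s^2 .
\end{equation*}
Suppose that equality holds and $s>0$. Then $L=\frac sm$. The operators $P_\nu-\frac1N\id$ are pairwise linearly independent, so exactly one of the numbers $\sigma_\nu-\lambda$ is nonzero. Hence $\Cal=\lambda\id\pm\frac smP$, and taking the trace determines $\lambda$ as in \eqref{eq equality}.

If $\mathring R$ is $\kappa_m$-positive, then \eqref{eq L} is strict, and so is the last inequality in each of the two estimates above.
\end{proof}

\section{Rational Curves Through Two Points}

In this section, $X$ satisfies the hypotheses of Theorem \ref{thm Fano}. Let $\ell$ be the least degree of a rational curve through a general point. Let $d$ be the least positive integer for which $\ev:\Mbar_{0,2}(X,d)\to X\times X$ is surjective.

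\begin{lemma}\label{lemma d}
The integer $d$ exists, and $d\leq\min\{2\ell,2m\}$.
\end{lemma}

\begin{proof}
Let $x,y$ be general points. By (R2), the curves of degree $\ell$ through $x$ cover an irreducible subvariety $Z_x$ of dimension at least $\ell-1\geq\frac m2$, and similarly for $y$. Since the even Betti numbers are $1$, the classes of $Z_x$ and $Z_y$ are positive multiples of powers of $c_1(X)$. Their codimensions add up to at most $m$, so their product is nonzero and $Z_x\cap Z_y\neq\emptyset$. Thus $x$ and $y$ are joined by a stable map of degree at most $2\ell$. The images of the evaluation maps are closed, so $d\leq2\ell$.

If $\ell\leq m$, this gives $d\leq2m$. Otherwise $\ell=m+1$ and $Z_x=X$, so $d\leq m+1$.
\end{proof}

Fix a general pair $(x,y)\in X\times X$, and let $\mathcal M=\ev^{-1}(x,y)\subset\Mbar_{0,2}(X,d)$.

\begin{lemma}\label{lemma moduli}
Every $(D,p_1,p_2,f)\in\mathcal M$ has the following properties.
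\begin{enumerate}
\item Either $D$ is irreducible, or $D$ has two components, each of degree $\frac d2$ and each containing one marked point. Every component is mapped birationally onto its image.
\item $H^1(D,f^*T_X(-p_1-p_2))=0$.
\end{enumerate}
Moreover, $\mathcal M$ is a smooth projective scheme of pure dimension $d-m-1$ that carries a universal family, and the reducible curves form a smooth, possibly empty, divisor in $\mathcal M$.
\end{lemma}

\begin{proof}
As $(x,y)$ is general, $x\neq y$ and no stable map of degree less than $d$ joins $x$ to $y$. So the chain of components leading from $p_1$ to $p_2$ already has degree $d$. All other components would be contracted, and by stability there are none. Each component of the chain has two special points, so it is not contracted. It is birational onto its image, since otherwise replacing it by the normalization of its image would lower the degree. If $D$ is reducible, its two end components pass through $x$ and $y$, so each has degree at least $\ell$. As $d\leq2\ell$, there are no further components and $d=2\ell$. This proves (1).

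It follows that the stable map has no nontrivial automorphisms. Every component passes through $x$ or $y$, so it is free by (R1). Let $U\subset\Mbar_{0,2}(X,d)$ be the open set of automorphism-free maps whose components are free and whose domain is either smooth or has one node, which separates $p_1$ from $p_2$. The set $U$ does not depend on $(x,y)$, and it contains $\mathcal M$. On $U$ we have $H^1(D,f^*T_X)=0$. Hence $U$ is smooth of dimension $d+m-1$ and carries a universal family, and the reducible curves form a smooth divisor $\Delta_U$, locally defined by the smoothing parameter of the node.

By generic smoothness, $(x,y)$ is a regular value of both $\ev|_U$ and $\ev|_{\Delta_U}$. This proves the last assertion of the lemma. The pointed domain has no moduli along $U\setminus\Delta_U$ or along $\Delta_U$, so every tangent vector to either stratum is induced by a section of $f^*T_X$. Therefore $H^0(D,f^*T_X)\to T_xX\oplus T_yX$ is surjective. Together with $H^1(D,f^*T_X)=0$, this gives (2).
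\end{proof}

Suppose now that $d\geq m+2$. Let $B$ be a connected component of $\mathcal M$, and let $\Delta\subset B$ be the divisor of reducible curves. Write $\pi:\mathcal U\to B$ for the universal curve, $\Sigma_1,\Sigma_2\subset\mathcal U$ for the two disjoint sections, and $f:\mathcal U\to X$ for the universal map. Let $\psi$ be the conormal bundle of $\Sigma_1$, regarded as a line bundle on $B$. The following is a case of the canonical class computation of de Jong and Starr \cite{dJS17}.

\begin{proposition}\label{prop canonical}
There is a numerical equivalence
\begin{equation*}
-K_B\equiv\Big(2+\frac{\theta d^2}{4}\Big)\psi ,
\end{equation*}
and $\psi$ has positive degree on some curve in $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: the tangent bundle of $B$.}
Near a node, $\mathcal U$ is given by $uv=\tau$, where $\tau$ is a local coordinate on $B$ defining $\Delta$. So $\mathcal U$ is smooth, the locus $Z$ of nodes is a submanifold of codimension two isomorphic to $\Delta$, and $\Omega_\pi=\mathcal I_Z\otimes\omega_\pi$. Put $\Sigma=\Sigma_1+\Sigma_2$. The line bundle $\omega_\pi(\Sigma)$ has degree zero on every component of every fiber, and it is trivial along $\Sigma_1$ by adjunction. Hence
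\begin{equation}\label{eq omega}
\omega_\pi(\Sigma)\cong\OO_{\mathcal U},\qquad\Omega_\pi(\Sigma)\cong\mathcal I_Z .
\end{equation}
By Lemma \ref{lemma moduli}(2), $R^1\pi_*(f^*T_X(-\Sigma))=0$, and $W=\pi_*(f^*T_X(-\Sigma))$ is a vector bundle whose formation commutes with base change. The deformation sequence for stable maps with fixed images of the marked points is
\begin{equation*}
0\to\pi_*\mathcal Hom(\Omega_\pi(\Sigma),\OO_{\mathcal U})\to W\to T_B\to\mathcal Ext^1_\pi(\Omega_\pi(\Sigma),\OO_{\mathcal U})\to0 .
\end{equation*}
Its outer terms describe the infinitesimal automorphisms and the deformations of the pointed domain. By \eqref{eq omega}, the first term is $\OO_B$. Since $R^1\pi_*\OO_{\mathcal U}=0$, the last term is $\pi_*\mathcal Ext^1(\mathcal I_Z,\OO_{\mathcal U})=\pi_*\mathcal Ext^2(\OO_Z,\OO_{\mathcal U})$, which is a line bundle on $\Delta$. Therefore
\begin{equation}\label{eq KB}
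-K_B=c_1(W)+\Delta .
\end{equation}

\emph{Step 2: restriction to a curve.}
By the Hodge index theorem, numerical equivalence of divisors can be tested on general complete intersections of very ample divisors. It thus suffices to consider a smooth connected curve $\Gamma\subset B$ that is transverse to $\Delta$. The surface $Y=\pi^{-1}(\Gamma)$ is a $\CP^1$-bundle over $\Gamma$ blown up at $\Delta\cdot\Gamma$ points in distinct fibers. We use the same letters for restrictions to $Y$. Let $F$ be the class of a fiber, and put
\begin{equation*}
K=c_1(\omega_\pi),\qquad c=f^*c_1(X),\qquad t=\psi\cdot\Gamma=-\Sigma_1^2 .
\end{equation*}

By Lemma \ref{lemma moduli}(1), the class $c-\frac d2\Sigma$ has degree zero on every component of every fiber. So $c\equiv\frac d2\Sigma+aF$ for some $a\in\Q$. The sections are contracted by $f$, so $0=c\cdot\Sigma_i=\frac d2\Sigma_i^2+a$ for $i=1,2$. It follows that
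\begin{equation}\label{eq c2}
\Sigma_2^2=\Sigma_1^2=-t,\qquad a=\frac{dt}2,\qquad c^2=ad=\frac{d^2t}2 .
\end{equation}
By \eqref{eq omega}, $K=-\Sigma$. On the other hand, $K^2$ vanishes on a $\CP^1$-bundle and drops by one under each blow-up. Hence
\begin{equation}\label{eq Delta}
\Delta\cdot\Gamma=-K^2=2t,\qquad c\cdot K=0 .
\end{equation}

The bundle $f^*T_X$ is trivial along $\Sigma$, so $W|_\Gamma$ and $R\pi_*(f^*T_X|_Y)$ have the same degree. We compute it by the Grothendieck--Riemann--Roch theorem, using $\ch_2(X)=\frac\theta2c_1(X)^2$ and $R\pi_*\OO_Y=\OO_\Gamma$:
\begin{equation*}
\deg W|_\Gamma=\int_Yf^*\ch_2(X)-\frac12\,c\cdot K+m\deg R\pi_*\OO_Y=\frac\theta2c^2=\frac{\theta d^2}4\,t .
\end{equation*}
With \eqref{eq KB} and \eqref{eq Delta}, this gives $-K_B\cdot\Gamma=(2+\frac{\theta d^2}4)t$.

\emph{Step 3: positivity.}
Suppose that $f(Y)$ is a curve. By Lemma \ref{lemma moduli}(1), every point of $\Gamma\setminus\Delta$ then represents the normalization of $f(Y)$, marked at a preimage of $x$ and a preimage of $y$. There are only finitely many such pointed maps, which is a contradiction. So $f(Y)$ is a surface and $c^2>0$. By \eqref{eq c2}, $t>0$.
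\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Fano}]
Since $\mathcal M$ is nonempty, $d\geq m+1$ by Lemma \ref{lemma moduli}. Suppose that $d=m+1$. Every rational curve has degree at least $\frac{m+2}2$, so a rational curve of degree $d$ cannot degenerate to a reducible or nonreduced cycle. Two general points lie on such a curve, and (R3) gives $X\cong\CP^m$.

Hence we may assume that $d\geq m+2$. We claim that
\begin{equation}\label{eq length}
2+\frac{\theta d^2}4\leq\dim B+1=d-m .
\end{equation}
This is clear if the left-hand side is not positive. If it is positive, then $K_B$ is not nef by Proposition \ref{prop canonical}. By (R4), there is a curve $\Gamma\subset B$ with
\begin{equation*}
0<\Big(2+\frac{\theta d^2}4\Big)\,\psi\cdot\Gamma\leq d-m .
\end{equation*}
Then $\psi\cdot\Gamma$ is a positive integer, and \eqref{eq length} follows.

The function $u\mapsto4(u-m-2)/u^2$ is increasing on $(0,2m+4]$, and $d\leq2m$ by Lemma \ref{lemma d}. So \eqref{eq length} yields
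\begin{equation*}
\theta\leq\frac{4(d-m-2)}{d^2}\leq\frac{m-2}{m^2}. \qedhere
\end{equation*}
\end{proof}

\section{Complex Projective Space}

The next proposition translates Theorem \ref{thm Fano} into an inequality for the curvature.

\begin{proposition}\label{prop integral}
Let $M$ be a closed nonflat K\"ahler manifold of complex dimension $m\geq3$ with the rational cohomology of $\CP^m$. Suppose that $\Cal$ is $k_m$-positive at every point where $R\neq0$. If $M$ is not biholomorphic to $\CP^m$, then
\begin{equation}\label{eq main inequality}
\int_M\left(\frac{3m-2}{m^3}s^2-|\Cal|^2+\Big(1+\frac{m-2}{m^2}\Big)|\rho_0|^2\right)\omega^m\leq0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $s>0$ wherever $R\neq0$, so $\int_Ms\,\omega^m>0$. Since $b_2(M)=1$, the class $c_1(M)$ is a positive multiple of $[\omega]$. Thus $M$ is Fano.

Next we bound the degree of a nonconstant holomorphic map $f:\CP^1\to M$ from below. Write $k=k_m$, and note that $k\leq m-1$. Let $\mathcal L\subset f^*T_M$ be the line subbundle containing the image of $df$. Then $\deg\mathcal L\geq2$. Write
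\begin{equation*}
f^*T_M/\mathcal L=\bigoplus_{i=1}^{m-1}\OO(a_i),\qquad a_1\geq\cdots\geq a_{m-1},
\end{equation*}
and let $\mathcal Q=\bigoplus_{i\geq m-k}\OO(a_i)$, which is a quotient of $f^*T_M$ of rank $k$. Choose local unitary frames in which $Z_1$ spans $\mathcal L$ and $Z_2,\dots,Z_{k+1}$ span the orthogonal complement of the kernel of $f^*T_M\to\mathcal Q$. Curvature increases in holomorphic quotients, so
\begin{equation*}
\deg\mathcal Q\geq\frac1{2\pi}\int_{\CP^1}\sum_{j=2}^{k+1}R_{1\bar1j\bar j}\,f^*\omega .
\end{equation*}
The tensors $A_j=\frac1{\sqrt2}Z_1\odot Z_j$ are orthonormal, and $2R_{1\bar1j\bar j}=\langle\Cal A_j,A_j\rangle$. Hence the sum in the integrand is at least $\frac12(\sigma_1+\cdots+\sigma_k)$. It is nonnegative, and it is positive wherever $R\neq0$. The curvature cannot vanish along the whole curve, because $\deg f^*T_M>0$. Therefore $\deg\mathcal Q\geq1$. This forces $a_i\geq1$ for all $i\leq m-k$, and
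\begin{equation*}
\deg f^*T_M\geq2+(m-k-1)+1=\left\lceil\frac m2\right\rceil+1 .
\end{equation*}

Theorem \ref{thm Fano} now applies and gives $\theta\leq\frac{m-2}{m^2}$. The class $\eta$ of Lemma \ref{lemma Chern Weil} equals $(\theta-\frac{m-2}{m^2})c_1^2$, and $\int_Mc_1^2\wedge\omega^{m-2}>0$. This proves \eqref{eq main inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Calabi}]
By Theorem \ref{thm BNPSW}(1), $M$ has the rational cohomology of $\CP^m$. Also $\Cal$ is $k_m$-positive, as $k_m>\frac m2$. Since $|R|^2=4|\Cal|^2$ and $S=2s$, the assumption \eqref{eq integral} contradicts \eqref{eq main inequality}. By Proposition \ref{prop integral}, $M$ is biholomorphic to $\CP^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
(1). If $m=2$, then $\kappa_2=\alpha_2=6$ and this is Theorem \ref{thm Li}. If $m\geq3$, then Proposition \ref{prop pinching} shows that $\Cal$ is $\frac m2$-positive and that $|R|^2<\frac{3m-2}{m^3}S^2$ at every point. So Theorem \ref{thm Calabi} applies.

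(2). This is Proposition \ref{prop quadric}.

Since $Q^m$ is not biholomorphic to $\CP^m$ for $m\geq2$, we conclude that $C_m=\kappa_m$.
\end{proof}

\section{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
For $m=2$, Li \cite{Li23PAMS} proved that a closed nonflat K\"ahler surface with six-nonnegative $\mathring R$ is biholomorphic to $\CP^2$ or, up to scaling, isometric to $\CP^1\times\CP^1=Q^2$. So let $m\geq3$, and suppose that $M$ is neither flat nor biholomorphic to $\CP^m$. By Proposition \ref{prop pinching}, $\Cal$ is $\frac m2$-nonnegative, and it is $k_m$-positive wherever $R\neq0$.

We first check that the holonomy is irreducible. If not, the universal cover is a product of two K\"ahler manifolds of positive dimension, by the de Rham theorem. At each point, $\Cal$ then vanishes on the span of the symmetric products $u\odot v$ with $u,v$ tangent to different factors. This span has dimension at least $m-1\geq k_m$. So $\Cal$ is nowhere $k_m$-positive and $M$ is flat, contrary to assumption.

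By Theorem \ref{thm BNPSW}(2), we may therefore assume that $M$ has the rational cohomology of $\CP^m$. Then \eqref{eq main inequality} holds. Its integrand is nonnegative by Proposition \ref{prop pinching}(3), so
\begin{equation*}
\rho_0=0\qquad\text{and}\qquad|\Cal|^2=\frac{3m-2}{m^3}s^2
\end{equation*}
everywhere. Thus $M$ is Einstein and $s$ is a positive constant. We scale the metric so that $s=2m^2$.

At each point, $\Cal$ has one of the two forms in \eqref{eq equality}. By continuity of the smallest eigenvalue, the same form occurs at all points. In the first case $\Cal$ is positive definite. The bisectional curvature is then positive, and $M$ is biholomorphic to $\CP^m$ by the solution of the Frankel conjecture \cite{Mori79,SY80}. This was excluded, so $\Cal=4\id-2mP$.

By Takagi's factorization, there is a unitary basis in which the image of $P$ is spanned by $\sum r_iZ_i\otimes Z_i$, where $r_i\geq0$ and $\sum r_i^2=1$. In this basis,
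\begin{equation*}
R_{i\bar jk\bar l}=2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})-2m\,r_ir_j\delta_{ik}\delta_{jl},
\qquad\rho_{i\bar i}=2(m+1)-2m\,r_i^2 .
\end{equation*}
The Einstein condition gives $r_i^2=\frac1m$ for all $i$. Hence the curvature tensor of $M$ has the form \eqref{eq quadric} at every point.

On an Einstein manifold, $\nabla^*\nabla R$ is a universal quadratic expression in $R$ \cite[Section 7]{Ham82}. This expression vanishes on the tensor \eqref{eq quadric}, because $Q^m$ is Einstein and has parallel curvature. So $\nabla^*\nabla R=0$ on $M$, and integration by parts gives $\nabla R=0$. A closed K\"ahler manifold with positive Ricci curvature is simply connected \cite{Kob61}. Thus $M$ is a simply connected symmetric space with the curvature tensor of $Q^m$, and it is isometric to $Q^m$ by Cartan's theorem.
\end{proof}

\begin{thebibliography}{ELNPSW26}

\bibitem[AC12]{AC12}
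C.~Araujo and A.-M. Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012).

\bibitem[BNPSW26]{BNPSW26}
K.~Broder, J.~Nienhaus, P.~Petersen, J.~Stanfield, and M.~Wink, \emph{Vanishing theorems for Hodge numbers and the Calabi curvature operator}, Adv. Math. (2026), arXiv:2503.06870.

\bibitem[CGT23]{CGT23}
X.~Cao, M.~J. Gursky, and H.~Tran, \emph{Curvature of the second kind and a conjecture of Nishikawa}, Comment. Math. Helv. \textbf{98} (2023).

\bibitem[Che07]{Chen07}
X.~X. Chen, \emph{On K\"ahler manifolds with positive orthogonal bisectional curvature}, Adv. Math. \textbf{215} (2007).

\bibitem[CMSB02]{CMSB02}
K.~Cho, Y.~Miyaoka, and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[CV60]{CV60}
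E.~Calabi and E.~Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. (2) \textbf{71} (1960).

\bibitem[DFL26]{DFL26}
Z.-L. Dai, H.-P. Fu, and Y.~Lu, \emph{K\"ahler Einstein manifolds and the Calabi curvature operator}, arXiv:2609.05106.

\bibitem[dJS07]{dJS07}
A.~J. de~Jong and J.~Starr, \emph{Higher Fano manifolds and rational surfaces}, Duke Math. J. \textbf{139} (2007).

\bibitem[dJS17]{dJS17}
A.~J. de~Jong and J.~Starr, \emph{Divisor classes and the virtual canonical bundle for genus zero maps}, Geometry over Nonclosed Fields, Springer, 2017.

\bibitem[ELNPSW26]{ELNPSW26}
H.~M. El-Hasan, X.~Li, J.~Nienhaus, P.~Petersen, J.~Stanfield, and M.~Wink, \emph{A characterization of complex projective space via the Calabi curvature operator}, arXiv:2608.23778.

\bibitem[FP97]{FP97}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997.

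\bibitem[GZ10]{GZ10}
H.~Gu and Z.~Zhang, \emph{An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. \textbf{53} (2010).

\bibitem[Ham82]{Ham82}
R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982).

\bibitem[Kob61]{Kob61}
S.~Kobayashi, \emph{On compact K\"ahler manifolds with positive definite Ricci tensor}, Ann. of Math. (2) \textbf{74} (1961).

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[Li23a]{Li23}
X.~Li, \emph{K\"ahler manifolds and the curvature operator of the second kind}, Math. Z. \textbf{303} (2023), arXiv:2208.14505.

\bibitem[Li23b]{Li23PAMS}
X.~Li, \emph{K\"ahler surfaces with six-positive curvature operator of the second kind}, Proc. Amer. Math. Soc. \textbf{151} (2023), arXiv:2207.00520.

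\bibitem[Li24]{Li24}
X.~Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, Commun. Contemp. Math. \textbf{26} (2024), arXiv:2112.08465.

\bibitem[Mor79]{Mori79}
S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979).

\bibitem[Mor82]{Mori82}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982).

\bibitem[MP17]{MP17}
C.~Minoccheri and X.~Pan, \emph{1-Cycles on Fano varieties}, arXiv:1711.09987.

\bibitem[Nis86]{Nis86}
S.~Nishikawa, \emph{On deformation of Riemannian metrics and manifolds with positive curvature operator}, Lecture Notes in Math. \textbf{1201}, Springer, 1986, 202--211.

\bibitem[Pan13]{Pan13}
X.~Pan, \emph{Spaces of conics on low degree complete intersections}, arXiv:1310.3448.

\bibitem[SY80]{SY80}
Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. \textbf{59} (1980).

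\end{thebibliography}

\end{document}
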